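\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\Big\langle #1 \Big\rangle}
\newcommand{\pars}[3]{\Big( \genfrac{}{}{0pt}{}{#1}{#2} \,\Big|\, #3 \Big)}

\begin{document}

\title{A short derivation of the eigenvalue statistics\\ for product complex Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a product of $r$ complex Gaussian matrices and the inverse of a product of $s$ more.
Forrester showed that the eigenvalues of $X^\dagger X$ form a biorthogonal ensemble, that its
correlation kernel is a double contour integral, and that the hard edge limit is the Meijer
$G$-kernel of Kuijlaars and Zhang. A short, self-contained proof is given. The Cholesky pivots of
$X^\dagger X$ are independent, and from them the characteristic function of the logarithms of the
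eigenvalues is computed directly. The joint density comes out already in biorthogonal form, with the
kernel given by Lagrange's interpolation formula. The averaged characteristic polynomial and the
global density are obtained as by-products.
\end{abstract}

\section{Introduction}

A complex Wishart matrix is a matrix $G^\dagger G$ in which $G$ has independent standard complex
Gaussian entries. Its eigenvalues are a basic example of a determinantal point process: there is a
kernel $K_N$ such that every correlation function is given by
\begin{equation}\label{det}
\rho_{(n)}(x_1,\dots,x_n)=\det[K_N(x_i,x_j)]_{i,j=1}^n .
\end{equation}
Akemann, Ipsen, Kieburg and Wei \cite{AKW,AIK} found that this structure survives when $G$ is
replaced by a product of Gaussian matrices. Kuijlaars and Zhang \cite{KZ} then computed the limit of
the kernel at the hard edge, that is, near the origin.

Forrester \cite{Fo14} allowed inverse factors as well. For $r+s\ge1$ he considered the $N\times N$
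matrix
\begin{equation}\label{model}
W=X^\dagger X,\qquad X=AB^{-1},\qquad A=G_r\cdots G_1,\qquad B=\tilde G_s\cdots\tilde G_1 ,
\end{equation}
with independent factors. The model has two versions, and we set $\nu_0=\mu_0=0$ in both.
\begin{itemize}
\item[(R)] The factors are rectangular standard complex Gaussian matrices, $G_j$ of size
$(N+\nu_j)\times(N+\nu_{j-1})$ and $\tilde G_l$ of size $(N+\mu_l)\times(N+\mu_{l-1})$. The
parameters are non-negative integers, and $\mu_s=0$ so that $B$ is square.
\item[(S)] The factors are $N\times N$, with density proportional to
$(\det G^\dagger G)^{\nu}e^{-{\rm Tr}\,G^\dagger G}$, where $\nu=\nu_j$ for $G_j$ and $\nu=\mu_l$
for $\tilde G_l$. We allow any real parameters greater than $-1$.
\end{itemize}
His main theorem \cite[Props.~3--5]{Fo14} gives the eigenvalue probability density function (PDF) of
$W$ as a biorthogonal ensemble, expresses $K_N$ as a double contour integral, and shows that on the
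scale $N^{-s-1}$ the hard edge limit is that of \cite{KZ}, whatever the inverse factors. Our purpose
is to give a simpler proof of all three statements.

The proof in \cite{Fo14} reduces (R) to (S) and diagonalises each partial product. It applies the
Harish-Chandra/Itzykson--Zuber (HCIZ) integral and Andr\'eief's identity repeatedly, constructs the
biorthogonal system, and sums the kernel by telescoping. Kuijlaars and Stivigny \cite{KS} shortened
the derivation of the PDF by treating one factor at a time, again with the singular value Jacobian,
the HCIZ integral and Andr\'eief's identity. The matching transformation of kernels is in \cite{CKW}.
Kieburg and K\"osters \cite{KK16,KK19} start instead from the known eigenvalue PDF of each factor, and
use the Gelfand--Naimark formula with the multiplication and uniqueness theorems for the spherical
transform. The hard edge is analysed in their framework in \cite{FL}. Recently Claeys and Zhang
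\cite{CZ} obtained a double contour integral for all biorthogonal ensembles of derivative type, taking
the PDF as given.

The proof below treats (R) and (S) together, and is organised around the function
\begin{equation}\label{M}
M(u)=\prod_{j=1}^r\Gamma(\nu_j+1+u)\prod_{l=1}^s\Gamma(\mu_l+N-u).
\end{equation}
The Cholesky pivots of $W$ are independent, and their moments are ratios of values of $M$. A short
induction relates pivots to eigenvalues. One sum over permutations then gives the characteristic
function of the logarithms of the eigenvalues, and it gives the PDF in a form which is already
normalised and biorthogonal. No Jacobian of a matrix decomposition is needed, nor the HCIZ integral,
nor harmonic analysis beyond the ordinary Fourier transform. There are no biorthogonal polynomials to
construct and no sum to telescope. Apart from elementary analysis and linear algebra, the only result
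quoted is the textbook passage from a biorthogonal PDF to (\ref{det}).

The individual tools are not new. Proposition \ref{Ppiv} is Bartlett's decomposition \cite{Bart},
applied to products as in Newman's work on Lyapunov exponents \cite{Ne}. Proposition \ref{PGN} is the
Gelfand--Naimark formula \cite{GN}. We include its classical inductive proof, in which the law of the
eigenvalues of a corner \cite{Bary} is found by Anderson's argument \cite{An}. The idea of using this
formula for products is due to Kieburg and K\"osters, whose work is the closest to ours. Kieburg and
Zhang \cite[Prop.~14]{KiZ} have a general formula for the eigenvalue PDF in terms of the PDF of the
pivots; see also \cite{Fo23}. Our Lagrange form of the kernel is the residue expansion of the
integrals in \cite{Fo14,CZ}. What we contribute is the direct passage from the pivots to this form in
Proposition \ref{Ppdf}, and its use to reduce the hard edge limit to one elementary bound.

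Section 2 concerns the pivots, and Section 3 the eigenvalue PDF. The kernel and its hard edge limit are
the subject of Section 4, which completes the proof. In Section 5 we recover the results of
\cite{Fo14} on the characteristic polynomial and the global density.

\section{The Cholesky pivots}

We label the columns of $X$, and the rows and columns of $N\times N$ matrices, by $0,\dots,N-1$, and
put $\Delta(x)=\prod_{j<k}(x_k-x_j)=\det[x_k^j]$. A matrix $Y$ with $N$ linearly independent columns
can be written uniquely as $Y=VL$, where $V$ has orthonormal columns and $L$ is lower triangular with
positive diagonal. The \emph{pivot} $d_k=L_{kk}^2$ is the squared distance from column $k$ to the span
of the columns on its right. The pivots depend only on $H=Y^\dagger Y=L^\dagger L$, since
\begin{equation}\label{minor}
d_kd_{k+1}\cdots d_{N-1}=\det H^{(k)},\qquad H^{(k)}:=[H_{ij}]_{i,j=k}^{N-1},
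\end{equation}
and we also call them the pivots of $H$.

\begin{prop}\label{Ppiv}
The pivots of $W$ are independent, and for $z\in i\mathbb R$
\begin{equation}\label{piv}
\langle d_k^{\,z}\rangle=\frac{M(k+z)}{M(k)}.
\end{equation}
\end{prop}

\noindent Proof. \quad
Write $\gamma_a$ for a gamma variable of shape $a$, so that
$\langle\gamma_a^z\rangle=\Gamma(a+z)/\Gamma(a)$. In an $(N+\nu)\times N$ standard Gaussian matrix,
given the columns to its right, column $k$ has a standard Gaussian projection onto their orthogonal
complement, which has dimension $\nu+k+1$. The pivots are therefore independent variables
$\gamma_{\nu+k+1}$. The same holds for a factor of type (S), whose density is proportional to that of
a square Gaussian matrix times $\prod_kd_k^\nu$.

Let $G$ be a factor with parameter $\nu$, independent of $Y=VL$. By unitary invariance, $GV$ is a
matrix of the kind just considered, and is independent of $Y$. If $GV=V'L'$, then $GY=V'(L'L)$. Thus
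left multiplication by $G$ multiplies the pivots by independent variables $\gamma_{\nu+k+1}$.

The matrix $B^\dagger$ is a product of such factors, with parameters $\mu_1,\dots,\mu_s$ in some order
(in case (R) because $\mu_0=\mu_s$). Its law is unchanged when its columns are reversed. Hence
$B^\dagger=VR$ with $R$ \emph{upper} triangular, and the $R_{kk}^2$ are independent products
$\prod_{l=1}^s\gamma_{\mu_l+N-k}$. Now $B^{-1}=V(R^\dagger)^{-1}$ has pivots $R_{kk}^{-2}$.
Multiplying on the left by $G_1,\dots,G_r$ gives
\begin{equation}\label{gam}
d_k=\prod_{j=1}^r\gamma_{\nu_j+k+1}\Big/\prod_{l=1}^s\gamma_{\mu_l+N-k},
\end{equation}
with all the gamma variables independent. This implies (\ref{piv}). \hfill$\square$

\medskip
For fixed unitary $U$ we have $XU=A(U^\dagger B)^{-1}$, which has the same law as $X$ (for $s=0$ use
$G_1U$). So, given its eigenvalues, $W$ has Haar distributed eigenvectors. The eigenvalues are almost
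surely distinct, because the discriminant of $W$ is a rational function of the real and imaginary parts
of the entries of the factors, and is not identically zero. The following formula can therefore be
applied conditionally on them.

\begin{prop}\label{PGN}
Fix $0<x_0<\dots<x_{N-1}$, and let $d_j$ be the pivots of $H=U\,{\rm diag}(x)\,U^\dagger$, where $U$
is a Haar unitary matrix. For all $u\in\mathbb C^N$,
\begin{equation}\label{GN}
\frac{\det[x_k^{u_j}]}{\Delta(x)}
=\frac{\Delta(u)}{\Delta(0,1,\dots,N-1)}\av{\prod_{j=0}^{N-1}d_j^{\,u_j-j}} .
\end{equation}
\end{prop}

\noindent Proof. \quad
We use induction on $N$, the case $N=1$ being trivial. Since $\prod d_j=\prod x_k$, adding a constant
to all the $u_j$ multiplies both sides by the same factor. So we may take $u_0=0$. Only
$d_1,\dots,d_{N-1}$ then appear, and these are the pivots of $H^{(1)}$.

Let $y_1\le\dots\le y_{N-1}$ be the eigenvalues of $H^{(1)}$. Cramer's rule for the $(0,0)$ entry of
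$(\lambda-H)^{-1}$ reads
$$
\prod_{j=1}^{N-1}(\lambda-y_j)=\sum_{k=0}^{N-1}\theta_k\prod_{m\ne k}(\lambda-x_m),
\qquad\theta_k=|U_{0k}|^2,
$$
and $\theta$ is uniformly distributed on the simplex. The right side is an affine bijection from the
hyperplane $\sum\theta_k=1$ to the monic polynomials of degree $N-1$. Setting $\lambda=x_k$ shows that
all $\theta_k$ are positive exactly when the polynomial has a zero in each gap, that is, when
$y\in\Omega:=\prod_{k=1}^{N-1}(x_{k-1},x_k)$. The coefficients are thus uniformly distributed on the
image of $\Omega$. The Jacobian from zeros to coefficients is $\Delta(y)$, so $y$ has PDF proportional
to $\Delta(y)$ on $\Omega$. Integrating column by column, and then using $u_0=0$,
\begin{equation}\label{box}
u_1\cdots u_{N-1}\int_\Omega\det[y_k^{u_j-1}]_{j,k=1}^{N-1}\,dy
=\det[x_k^{u_j}-x_{k-1}^{u_j}]_{j,k=1}^{N-1}=\det[x_k^{u_j}]_{j,k=0}^{N-1}.
\end{equation}
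The case $u_j=j$ shows that the PDF of $y$ is $(N-1)!\,\Delta(y)/\Delta(x)$.

The law of $H^{(1)}$ is unitarily invariant. Given $y$, the induction hypothesis with exponents
$u_1-1,\dots,u_{N-1}-1$ therefore turns the right side of (\ref{GN}) into
$$
\frac{u_1\cdots u_{N-1}}{(N-1)!}\av{\frac{\det[y_k^{u_j-1}]_{j,k=1}^{N-1}}{\Delta(y)}} .
$$
By (\ref{box}) this is the left side of (\ref{GN}). \hfill$\square$

\section{The eigenvalue PDF}

The function $M$ is analytic in the strip $-1-\min_{j\ge1}\nu_j<{\rm Re}\,u<N+\min_{l\ge1}\mu_l$,
where an empty minimum is $+\infty$. This strip contains $[0,N-1]$, and in it $M$ decays exponentially
as $|{\rm Im}\,u|\to\infty$. For a polynomial $p$, and real $c$ in the strip, put
\begin{equation}\label{w}
w[p](y)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}p(u)M(u)\,y^{-u-1}\,du,
\qquad\text{so that}\qquad\int_0^\infty y^u\,w[p](y)\,dy=p(u)M(u).
\end{equation}
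The second formula is Mellin inversion, and its integral converges absolutely throughout the strip. We
take for $p$ the Lagrange polynomials with nodes $0,\dots,N-1$, and define
\begin{equation}\label{ell}
\ell_k(u)=\prod_{\substack{m=0\\m\ne k}}^{N-1}\frac{u-m}{k-m},\qquad q_k=\frac{w[\ell_k]}{M(k)} .
\end{equation}
Since $\ell_k(j)=\delta_{jk}$, it is immediate that
\begin{equation}\label{bi}
\int_0^\infty y^jq_k(y)\,dy=\delta_{jk},\qquad 0\le j,k\le N-1 .
\end{equation}

\begin{prop}\label{Ppdf}
The eigenvalues $x_0,\dots,x_{N-1}$ of $W$, taken in random order, have PDF
\begin{equation}\label{pdf}
\frac1{N!}\,\Delta(x)\det[q_k(x_j)]_{j,k=0}^{N-1}.
\end{equation}
\end{prop}

\noindent Proof. \quad
Let $z\in(i\mathbb R)^N$ and $u_j=j+z_j$. From $\sum_kk^m\ell_k(u)=u^m$ for $m<N$ we have
$\det[\ell_k(u_j)]=\Delta(u)/\Delta(0,\dots,N-1)$. Average (\ref{GN}) over the eigenvalues; both sides
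are bounded, since $|d_j^{z_j}|=1$. By Proposition \ref{Ppiv}, and then (\ref{w}),
\begin{equation}\label{key}
\av{\frac{\det[x_k^{\,j+z_j}]}{\Delta(x)}}
=\det\Big[\ell_k(u_j)\frac{M(u_j)}{M(k)}\Big]
=\int_{(0,\infty)^N}\prod_jy_j^{\,j+z_j}\,\det[q_k(y_j)]\,dy .
\end{equation}
Now sum (\ref{key}) over the $N!$ permutations $\pi$ of $z_0,\dots,z_{N-1}$. With
$m_z(x)=\sum_\pi\prod_jx_j^{z_{\pi(j)}}$, which is symmetric in $x$, expansion of the determinant gives
$$
\sum_\pi\det[x_k^{\,j+z_{\pi(j)}}]=\Delta(x)\,m_z(x).
$$
(For integer exponents this is a familiar identity for monomial symmetric functions \cite[Ch.~I]{Ma}.)
So the denominator on the left of (\ref{key}) cancels, and
$$
\langle m_z(x)\rangle=\int m_z(y)\prod_jy_j^{\,j}\,\det[q_k(y_j)]\,dy
=\int m_z(y)\,\frac{\Delta(y)\det[q_k(y_j)]}{N!}\,dy ,
$$
where the last step averages over relabellings of the $y_j$. The law of $x$ and the integrable function
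(\ref{pdf}) are both symmetric, so $m_z$ may be replaced by the single term $\prod_jx_j^{z_j}$. They
therefore have the same Fourier transform in the variables $\log x_j$, and so they coincide.
\hfill$\square$

\medskip
To put this in the notation of \cite{Fo14}, recall that the Meijer $G$-function is
$$
G^{m,n}_{p,q}\pars{a_1,\dots,a_p}{b_1,\dots,b_q}{y}=\frac1{2\pi i}\int
\frac{\prod_{j\le m}\Gamma(b_j+1+u)\prod_{j\le n}\Gamma(-a_j-u)}
{\prod_{j>m}\Gamma(-b_j-u)\prod_{j>n}\Gamma(a_j+1+u)}\,y^{-u-1}\,du .
$$
The contour runs upwards and separates the poles of the two products in the numerator. When $p<q$ it
may instead be a loop around the poles of the first product.

\begin{cor}
Let $C_k=(-1)^kk!\,M(k)$. For $s\ge1$ the eigenvalue PDF equals
$$
\frac{\Delta(x)}{N!\prod_{k=0}^{N-1}C_k}\,
\det\Big[G^{r,s}_{s,r}\pars{-(\mu_1+N+j),-(\mu_2+N),\dots,-(\mu_s+N)}{\nu_1,\dots,\nu_r}{x_k}
\Big]_{j,k=0}^{N-1}.
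$$
For $r\ge1$ the same holds with the shift by $j$ moved from $\mu_1$ to $\nu_1$, and $|C_k|$ in place
of $C_k$.
\end{cor}

\noindent Proof. \quad
The entries are $w[p_j](x_k)$, where $p_j(u)$ is the rising factorial $(\mu_1+N-u)_j$ in the first case
and $(\nu_1+1+u)_j$ in the second. Now $w[p_j]=\sum_kp_j(k)M(k)q_k$, and $\det[p_j(k)]$ is
$\prod_kk!$ times the product of the leading coefficients of the $p_j$. \hfill$\square$

\section{Correlation functions}

\subsection{Finite $N$}

We use the following standard fact (see \cite[\S2]{Bo} or \cite[\S5.8]{Fo10}). If
$\int f_jg_k=\delta_{jk}$ for $0\le j,k\le N-1$, then the PDF
$\frac1{N!}\det[f_k(x_j)]\det[g_k(x_j)]$ has correlation functions (\ref{det}) with kernel
$\sum_kf_k(x)g_k(y)$. By (\ref{bi}) and (\ref{pdf}), the eigenvalues of $W$ are thus determinantal with
kernel
\begin{equation}\label{K}
K_N(x,y)=\sum_{k=0}^{N-1}x^kq_k(y)
=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}
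\Big(\sum_{k=0}^{N-1}\ell_k(u)\frac{x^k}{M(k)}\Big)M(u)\,y^{-u-1}\,du .
\end{equation}
The bracket is the polynomial which interpolates the entire function $f(t)=x^t/M(t)$ at
$t=0,\dots,N-1$. The two formulas for the kernel in \cite{Fo14} are Hermite's and Newton's expressions
for this polynomial.

\begin{prop}\label{Pker}
Let $-1-\min_{j\ge1}\nu_j<c<0$; for non-negative parameters one can take $c=-1/2$. Let $\Sigma$ be a
positively oriented simple closed contour around $0,\dots,N-1$ in the half plane ${\rm Re}\,t>c$. Then
\begin{multline}\label{dc}
K_N(x,y)=\frac1{(2\pi i)^2}\int_{c-i\infty}^{c+i\infty}du\oint_\Sigma dt\,
\prod_{j=0}^r\frac{\Gamma(\nu_j+u+1)}{\Gamma(\nu_j+t+1)}
\prod_{l=1}^s\frac{\Gamma(\mu_l+N-u)}{\Gamma(\mu_l+N-t)}\\
\times\frac{\Gamma(t-N+1)}{\Gamma(u-N+1)}\,\frac{x^ty^{-u-1}}{u-t}.
\end{multline}
\end{prop}

\noindent Proof. \quad
Let $\omega(t)=t(t-1)\cdots(t-N+1)=\Gamma(t+1)/\Gamma(t-N+1)$. For $u$ outside $\Sigma$, the residue
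theorem gives
$$
\sum_k\ell_k(u)f(k)=\frac1{2\pi i}\oint_\Sigma\frac{\omega(u)}{\omega(t)}\frac{f(t)}{u-t}\,dt .
$$
Substitute this in (\ref{K}). \hfill$\square$

\medskip
In the arXiv statement of \cite[Prop.~5]{Fo14} the first product starts at $j=1$. This is a misprint;
the factor $j=0$ is present in the derivation given there.

\begin{cor}
We have $K_N(x,y)=\sum_{n=0}^{N-1}P_n(x)Q_n(y)$ and $\int_0^\infty P_nQ_l\,dx=\delta_{nl}$, where
\begin{align*}
P_n(x)&=(-1)^n\frac{M(n)}{M(0)}\,
{}_{s+1}F_r\pars{-n,1-\mu_1-N,\dots,1-\mu_s-N}{1+\nu_1,\dots,1+\nu_r}{(-1)^sx},\\
Q_n(y)&=\frac{(-1)^n}{C_n}\,
G^{r+1,s}_{s+1,r+1}\pars{-(\mu_1+N),\dots,-(\mu_s+N),-n}{\nu_0,\nu_1,\dots,\nu_r}{y}.
\end{align*}
\end{cor}

\noindent Proof. \quad
By definition, $P_n(x)=M(n)\sum_k(-1)^{n-k}\binom nkf(k)$ and $Q_n=w[\binom un]/M(n)$. Newton's
interpolation formula therefore says that the bracket in (\ref{K}) is
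$\sum_{n<N}\binom unP_n(x)/M(n)$. By (\ref{w}), the biorthogonality is the identity
$\sum_k(-1)^{n-k}\binom nk\binom kl=\delta_{nl}$. \hfill$\square$

\subsection{Hard edge limit}

Written in terms of gamma functions,
\begin{equation}\label{ellg}
\ell_k(u)=\frac{(-1)^k}{k!\,\Gamma(-u)\,(k-u)}\;\frac{\Gamma(N-u)}{\Gamma(N-k)} .
\end{equation}
So $N$ enters $\ell_k$ just as it would enter $M(u)/M(k)$ through one more inverse factor, with
parameter $\mu_0=0$. This accounts for the exponent $s+1$ below, and for the absence of the $\mu_l$
from the limit.

\begin{prop}\label{Phard}
Let $r\ge1$ and $s\ge0$, and keep the parameters fixed. Uniformly for $x,y$ in compact subsets of
$(0,\infty)$,
\begin{multline}\label{hard}
\lim_{N\to\infty}\frac1{N^{s+1}}K_N\Big(\frac x{N^{s+1}},\frac y{N^{s+1}}\Big)\\
=\int_0^1G^{1,0}_{0,r+1}\pars{-}{-\nu_0,-\nu_1,\dots,-\nu_r}{tx}\,
G^{r,0}_{0,r+1}\pars{-}{\nu_1,\dots,\nu_r,\nu_0}{ty}\,dt .
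\end{multline}
\end{prop}

\noindent Proof. \quad
Put $\nu=\min_{j\ge1}\nu_j$, fix $c$ with $-1-\nu<c<\min\{-\nu,-(1+\nu)/2\}$, and define
$$
a_k=\frac{(-1)^k}{\prod_{j=0}^r\Gamma(\nu_j+1+k)},\qquad
\Phi(u)=\frac{\prod_{j=1}^r\Gamma(\nu_j+1+u)}{\Gamma(-u)} .
$$
By (\ref{K}) and (\ref{ellg}), the scaled kernel is exactly
\begin{equation}\label{sc}
\sum_{k=0}^{N-1}\frac{a_kx^k}{2\pi i}\int_{c-i\infty}^{c+i\infty}
\Phi(u)\,\frac{y^{-u-1}}{k-u}\,
\prod_{l=0}^s\Big(N^{u-k}\frac{\Gamma(\mu_l+N-u)}{\Gamma(\mu_l+N-k)}\Big)\,du .
\end{equation}
Each factor of the last product tends to $1$ for fixed $k$ and $u$. It is also bounded uniformly in
$N$, $k<N$ and $u$, because
$$
\Big|N^{u-k}\frac{\Gamma(\mu+N-u)}{\Gamma(\mu+N-k)}\Big|
\le\frac{N^c\,\Gamma(\mu+N-c)}{\Gamma(\mu+N)}\prod_{m=1}^k\frac{\mu+N-m}N ,
$$
where the first ratio tends to $1$ and the product is at most $e^{|\mu|}$. Moreover
$\sum_k|a_k|x^k<\infty$ and $|k-u|\ge|u|$. By Stirling's formula $\Phi(u)/u$ is integrable on the
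contour: it decays exponentially if $r\ge2$, and is $O(|u|^{\nu+2c})$ with $\nu+2c<-1$ if $r=1$.
Dominated convergence shows that (\ref{sc}) tends, locally uniformly, to
$$
\sum_{k=0}^\infty a_kx^kI_k(y),\qquad
I_k(y)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\Phi(u)\,\frac{y^{-u-1}}{k-u}\,du .
$$

The first $G$-function in (\ref{hard}) is $\sum_ka_k(tx)^k$. Calling the second $g(ty)$, it remains to
check that $I_k(y)=\int_0^1t^kg(ty)\,dt$. For $r\ge2$ this follows from
$1/(k-u)=\int_0^1t^{k-u-1}dt$ and Fubini's theorem. For $r=1$, move the contour $m$ units to the left.
Since $\Phi(u-1)=-\Phi(u)/(u(u+\nu))$, the shifted integral tends to zero as $m\to\infty$. The residues
give
$$
I_k(y)=\sum_{m=0}^\infty\frac{(-1)^my^{\nu+m}}{m!\,\Gamma(\nu+m+1)}\,\frac1{k+\nu+m+1},
$$
and without its last factor this series is $g(y)$. In both cases $g(ty)$ is integrable over $0<t<1$, so
the sum over $k$ can be taken inside the integral. \hfill$\square$

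\section{The characteristic polynomial and the global density}

The proof of the main theorem is now complete. Two further results of \cite{Fo14}, obtained there from
Schur function averages and from free probability, can be read off from the same formulas.

\begin{prop}
We have
\begin{multline*}
\langle\det(\lambda B^\dagger B-A^\dagger A)\rangle\\
=(-1)^N\prod_{j=1}^r(\nu_j+1)_N\;
{}_{s+1}F_r\pars{-N,-\mu_1-N,\dots,-\mu_s-N}{\nu_1+1,\dots,\nu_r+1}{(-1)^s\lambda}.
\end{multline*}
\end{prop}

\noindent Proof. \quad
The determinant is $\det(B^\dagger B)\det(\lambda-W)$. Expand the second factor in principal minors. By
unitary invariance all minors of the same order contribute equally, so by (\ref{minor}) the coefficient
of $\lambda^k$ is $(-1)^{N-k}\binom Nk\langle\det(B^\dagger B)\,d_k\cdots d_{N-1}\rangle$. Now
$\det(B^\dagger B)$ is the product of all the denominators in (\ref{gam}), so this average equals
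$$
\prod_{m=0}^{k-1}\prod_{l=1}^s(\mu_l+N-m)\prod_{m=k}^{N-1}\prod_{j=1}^r(\nu_j+m+1)
=\prod_{l=1}^s(-1)^k(-\mu_l-N)_k\prod_{j=1}^r\frac{(\nu_j+1)_N}{(\nu_j+1)_k}.
$$
Summing over $k$ gives the result. \hfill$\square$

\begin{prop}
For fixed parameters, the mean eigenvalue distribution of $W/N^{r-s}$ converges weakly to a probability
measure $\varrho$ on $(0,\infty)$. For $\lambda>0$, the function
$h(\lambda)=\int\lambda(\lambda+x)^{-1}\varrho(dx)$ satisfies $h^{r+1}=\lambda(1-h)^{s+1}$. When $r=s$,
the density of $\varrho$ is
$$
\frac1{\pi x}\,\frac{x^a\sin\pi a}{1+2x^a\cos\pi a+x^{2a}},\qquad a=\frac1{r+1}.
$$
\end{prop}

\noindent Proof. \quad
For $z\in i\mathbb R$, (\ref{K}) and (\ref{w}) give
$\langle{\rm Tr}\,W^z\rangle=\sum_k\ell_k(k+z)M(k+z)/M(k)$. That is,
$$
\Gamma(1+z)\Gamma(1-z)\,\langle{\rm Tr}\,W^z\rangle=\sum_{k=0}^{N-1}
\prod_{j=0}^r\frac{\Gamma(\nu_j+k+1+z)}{\Gamma(\nu_j+k+1)}
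\prod_{l=0}^s\frac{\Gamma(\mu_l+N-k-z)}{\Gamma(\mu_l+N-k)} .
$$
Each term has modulus at most $1$. After division by $N^{(r-s)z}$, the term with $k=\lfloor Nt\rfloor$
tends to $\psi(t)^z$, where $\psi(t)=t^{r+1}/(1-t)^{s+1}$. By dominated convergence and L\'evy's
continuity theorem the limit $\varrho$ exists, and
\begin{equation}\label{HM}
\Gamma(1+z)\Gamma(1-z)\int x^z\varrho(dx)=\int_0^1\psi(t)^z\,dt .
\end{equation}
Let $\xi$ have law $\varrho$, and let $\eta>0$ be independent of $\xi$ with PDF $(1+\eta)^{-2}$, so that
$\langle\eta^z\rangle=\Gamma(1+z)\Gamma(1-z)$. Then (\ref{HM}) says that $\xi\eta$ is distributed as
$\psi(t)$ with $t$ uniform on $(0,1)$. Since $h(\lambda)={\rm Pr}(\xi\eta\le\lambda)$ and $\psi$ is
increasing, $\psi(h(\lambda))=\lambda$. For $r=s$ this gives $h=\lambda^a/(1+\lambda^a)$, and Stieltjes
inversion gives the density. \hfill$\square$

\medskip
We remark that (\ref{HM}) is the Mellin transform found by Haagerup and M\"oller \cite{HM} for the
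measure with $S$-transform $(-z)^s/(1+z)^r$.

\end{document}
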